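\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ord}{{\cal O}}
\newcommand{\unif}{{\cal U}}
\newcommand{\eps}{\epsilon}
\newcommand{\e}{{\rm e}}
\newcommand{\oP}{\bar{P}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\Real}{\operatorname{Re}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Optimally Mixing Quantum Walks on the Hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Moore and Russell showed that the discrete-time quantum walk with Grover's coin mixes on the $n$-dimensional hypercube in $(\pi/4)n$ steps. We construct an explicit $n\times n$ coin, the same at every vertex and every step, whose walk mixes in $n/2+\ord(\sqrt n)$ steps. Its total variation distance from uniform at time $t$ is $\Phi((n-2t)/\sqrt n)+o(1)$ throughout the transition, where $\Phi$ is the normal distribution function. No process that crosses one edge per step can do better, so the constant $1/2$ and the entire profile are optimal. With other parameters the same construction has $\eps$-average mixing time $(1+o(1))\,n/(2\eps)$, which is also optimal. The difficulty is that a unitary walk cannot stop once it has mixed. Our coin instead stores the particle in long-lived states in which the position remains uniform. We also show that no permutation-symmetric coin improves on $\pi/4$.
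\end{abstract}

\section{Introduction}

The hypercube is a standard test case in the theory of mixing. The simple random walk on the $n$-cube needs $\Theta(n\log n)$ steps to approach the uniform distribution~\cite{DGM}, although a typical vertex lies only about $n/2$ steps from the start. Most of its time is spent revisiting coordinates that it has already randomized.

Quantum walks~\cite{AAKV,ABNVW} can avoid this waste through interference. In the discrete-time model the particle carries one of $n$ directions, which is updated at each step by a unitary matrix called the \emph{coin}. Moore and Russell~\cite{MR} found that with Grover's coin the position is close to uniform after $(\pi/4)n$ steps. Later work on this walk has dealt with hitting times~\cite{Kempe,KB}, decoherence, and time averages~\cite{MPAD,IKM}. To our knowledge, $\pi/4$ has remained the best constant for any fixed $n\times n$ coin.

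The obvious lower bound is $n/2$, and more powerful models come close to it or attain it. A classical algorithm can scan the coordinates in order, flip each with probability $1/2$, and halt; see~\cite{DR} for such systematic scans. Markov chains with a clock and a large memory can simulate quantum walks and mix within the diameter~\cite{AST,Der}. In Fourier space a step of the walk is a query to an $n$-bit oracle, and van Dam~\cite{vD} learns such an oracle with $n/2+\ord(\sqrt n)$ queries, using an exponentially large state space. A coined walk has none of these resources. It has only $n$ internal states, it has no clock, and it must move at every step.

A second question concerns measurement at a random time, as proposed by Aharonov et al.~\cite{AAKV}. Here Grover's coin does poorly. Marquezino et al.~\cite{MPAD} showed that its limiting time-averaged distribution is not uniform, and Ide, Konno and Mano~\cite{IKM} showed that under this distribution the rescaled Hamming weight tends to the arcsine law.

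In this article we show that a fixed coin can attain the lower bound for either notion of mixing. The coin is built around a chain of Hadamard gates, which scans the coordinates and flips each with probability exactly $1/2$. The scan ends at a time that fluctuates by $\Theta(\sqrt n)$, so the particle must then wait somewhere without disturbing the distribution. Every direction in which it might wait is itself a coordinate of the cube, and has to be randomized too.

We resolve this by using a small set of coordinates twice. They are grouped in pairs, and the particle passes through all the pairs at the outset, which randomizes them exactly. Each pair also supports \emph{dark} states, which this first passage never excites and in which the pair's two bits are uniform. After the scan, the particle is absorbed into these states. The dark states are the two-dimensional case of the ``trivial'' eigenvectors of~\cite{MR}; related states cause the infinite hitting times of~\cite{KB}. The absorption mechanism is borrowed from impedance-matched quantum memories~\cite{AS}, where an ensemble of modes with slightly different frequencies absorbs a long pulse without reflecting it.

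We first fix the definitions and state the results. Section~\ref{sec:walk} constructs and analyzes the walk, and Section~\ref{sec:average} treats average mixing. Appendix~\ref{app:symmetric} concerns symmetric coins, and Appendix~\ref{app:absorb} contains the error estimates for the absorption.

\subsection{Quantum walks and mixing times}

\noindent\textbf{Notation.} We identify the $n$-cube with $\Z_2^n$, with coordinates $0,\ldots,n-1$, and write $|x|$ for Hamming weight. The total variation distance is $\norm{P-P'}=\frac12\sum_x|P(x)-P'(x)|$. We write $\unif$ for the uniform distribution on the cube, and $\unif_t$ for the uniform distribution on the vertices with $|x|\equiv t \pmod 2$. All constants implied by $\ord(\cdot)$ are absolute.

A state of the walk is a function $\Psi:\Z_2^n\to\C^n$. One step applies a unitary coin $D$ to each vector $\Psi(x)$, and then moves the $j$th component of $\Psi(x)$ to the vertex $x\oplus e_j$, for every $j$. The particle starts at the origin with a specified direction state, and $P_t(x)=\norm{\Psi_t(x)}^2$ is the distribution of its position after $t$ steps. Since $P_t$ lives on one parity class, it is compared with $\unif_t$, as in~\cite{MR}.

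\begin{definition}
A time $t$ is an \emph{$\eps$-instantaneous mixing time} if $\norm{P_t-\unif_t}\le\eps$.
\end{definition}

Any process that starts at the origin and crosses at most one edge per step has $|x|\le t$ at time $t$. Under $\unif_t$ any $n-1$ of the coordinates are independent fair bits, so the Berry--Esseen theorem gives
\begin{equation}\label{eq:cone}
\norm{P_t-\unif_t}\;\ge\;\Pr[\,{\rm Bin}(n-1,\tfrac12)>t\,]\;=\;\Phi\!\left(\frac{n-2t}{\sqrt n}\right)+\ord(n^{-1/2}).
\end{equation}
Our main result is that one coin attains this bound at all times up to and beyond the transition.

\begin{theorem}\label{thm:main}
For all sufficiently large $n$ there is an explicit $n\times n$ unitary coin whose walk, started in direction $0$, satisfies
\[
\norm{P_t-\unif_t}=\Phi\!\left(\frac{n-2t}{\sqrt n}\right)+\ord(n^{-1/25})
\qquad\text{for all } 0\le t\le n/2+n^{3/5}.
\]
\end{theorem}

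Thus for fixed $0<\eps<1$ the first $\eps$-instantaneous mixing time is
\[
\frac n2-\frac{\Phi^{-1}(\eps)}{2}\sqrt n+o(\sqrt n),
\]
and by Equation~\ref{eq:cone} neither term can be improved.

For the second notion of mixing, let $\oP_T=(1/T)\sum_{t=0}^{T-1}P_t$.

\begin{definition}
A time $T$ is an \emph{$\eps$-average mixing time} if $\norm{\oP_T-\unif}\le\eps$.
\end{definition}

\begin{theorem}\label{thm:average}
For all sufficiently large $n$ there is an explicit $n\times n$ unitary coin whose walk, started in direction $0$, satisfies $\norm{P_t-\unif_t}=\ord(n^{-1/25})$ for all $n/2+n^{9/10}\le t\le n^{26/25}$, and
\[
\norm{\oP_T-\unif}=\min\left\{1,\frac{n}{2T}\right\}+\ord(n^{-1/25})
\qquad\text{for all } 1\le T\le n^{26/25}.
\]
The corresponding lower bound on $\norm{\oP_T-\unif}$ holds for every process that starts at the origin and crosses at most one edge per step.
\end{theorem}

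Moore and Russell require the coin to commute with permutations of the directions, and start in the uniform superposition of directions. We give up both symmetries. Some loss of symmetry is unavoidable:

\begin{theorem}\label{thm:symmetric}
Suppose that the walk starts in the uniform superposition of directions and uses permutation-symmetric coins, which may vary with time. Then $\norm{P_t-\unif_t}\ge\frac12\cos(2t/n)-\ord(1/n)$ for all $t\le(\pi/4)n$.
\end{theorem}

Our improvement is in the number of steps, and not in the rate at which the error tends to zero; we have not optimized the exponent $1/25$. The error stated in~\cite{MR} for Grover's coin at time $\lceil(\pi/4)n\rceil$ is $\ord(n^{-7/6})$. We show in Appendix~\ref{app:symmetric} that this rate needs correction, as the error is $\Omega(1/n)$ for infinitely many $n$.

\section{The scanning walk}\label{sec:walk}

This section proves Theorem~\ref{thm:main}, apart from one estimate which is left to Appendix~\ref{app:absorb}. Let $n\ge10$. The coin depends on an integer $M$ and a real number $\eta$ with
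\[
n^{1/4}\le M\le n/10,\qquad M^{-1/4}\le\eta\le1 .
\]
From these we define $m=n-1-4M\ge n/2$, $L=n+M^2$, and the positive numbers
\[
\lambda=\frac{\eta}{\sqrt M},\qquad \beta=\frac{\eta^2}{\sqrt M},\qquad \alpha=\sqrt{1-\beta^2},\qquad \gamma=1-\lambda^2 .
\]

\subsection{The coin}

Direction $0$ is the \emph{source}, and directions $1,\ldots,m$ form the \emph{scan}. The remaining $4M$ directions are grouped into \emph{pairs} $\{a_g,b_g\}$ for $1\le g\le2M$. The pairs form two \emph{traps}, $I_0=\{1,\ldots,M\}$ and $I_1=\{M+1,\ldots,2M\}$. We describe a vector $\phi\in\C^n$ by the orthonormal coordinates
\[
z=\phi_0,\qquad u_j=\phi_j\quad(1\le j\le m),\qquad
p_g=\frac{\phi_{a_g}+\phi_{b_g}}{\sqrt2},\qquad q_g=\frac{\phi_{a_g}-\phi_{b_g}}{\sqrt2}.
\]
Each pair is given a phase $\zeta_g$, which is either square root of the unimodular number
\[
\xi_g=\frac{\gamma+\e^{2\pi ig/M}}{1+\gamma\,\e^{2\pi ig/M}} .
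\]
Let $H=\frac1{\sqrt2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. The coordinates $z',u_j',p_g',q_g'$ of $D\phi$ are defined by the following four components, which pass auxiliary values $f,r_0,r_1,y_0,y_1$ to one another.

\begin{description}
\item[The source.] $z'=\alpha z-\beta y_0$ and $f=\beta z+\alpha y_0$.
\item[The chain of pairs.] $p_1'=f$, and $p_{g}'=p_{g-1}$ for $2\le g\le 2M$.
\item[The scan.] Put $(v_0,u_0)=(y_1,p_{2M})$. For $1\le j\le m$ let
\[
\begin{pmatrix}v_j\\u_j'\end{pmatrix}=H\begin{pmatrix}v_{j-1}\\u_{j-1}\end{pmatrix},
\]
and put $(r_0,r_1)=(v_m,u_m)$.
\item[The traps.] For $\ell=0,1$ let $Q_\ell=M^{-1/2}\sum_{g\in I_\ell}q_g$, and define $J_\ell$ and $y_\ell$ by the rotation
\[
\begin{pmatrix}Q_\ell+J_\ell\\y_\ell\end{pmatrix}
=\frac1{1+\lambda^2}\begin{pmatrix}1-\lambda^2&2\lambda\\-2\lambda&1-\lambda^2\end{pmatrix}
\begin{pmatrix}Q_\ell\\r_\ell\end{pmatrix}.
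\]
Then $q_g'=\zeta_g\,(q_g+J_\ell/\sqrt M)$ for $g\in I_\ell$.
\end{description}

These rules are not circular. Since $r_1=u_m$ is given, we can evaluate trap $1$, the scan, trap $0$, the source and the chain, in that order. Each component preserves the sum of the squared moduli of its inputs; for a trap this follows from $\sum_{g\in I_\ell}(|q_g'|^2-|q_g|^2)=|Q_\ell+J_\ell|^2-|Q_\ell|^2$. Every auxiliary value is produced once and consumed once, so $D$ is unitary. We will use the trap's rotation in the equivalent form
\begin{equation}\label{eq:trap}
J_\ell=\lambda(r_\ell+y_\ell),\qquad r_\ell-y_\ell=\lambda(2Q_\ell+J_\ell).
\end{equation}

The walk starts with $z=1$ and all other coordinates zero. Both of our mixing theorems will follow from one bound.

\begin{proposition}\label{prop:main}
Let $X\sim{\rm Bin}(m,\frac12)$. For $4M\le t\le n/2+M^2$,
\[
\norm{P_t-\unif_t}\le\Ex\min\{1,2\alpha^{t-4M-X}\}+2\alpha^{t-4M}+\ord(\eta L/n).
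\]
\end{proposition}

\subsection{The walk in Fourier space}

At time $t$ the bit $x_0$ is determined by the others through parity. We therefore drop it, and regard $P_t$ as a distribution on $\Z_2^{n-1}$, where $\unif_t$ becomes the uniform distribution. For $s\in\{\pm1\}^{n-1}$ let $s^x=\prod_{j\ge1}s_j^{x_j}$ and
\[
\psi_t(s)=\sum_x\Psi_t(x)\,s^x .
\]
One step multiplies $\psi_t(s)$ by $D$ and then by ${\rm diag}(1,s_1,\ldots,s_{n-1})$. The amplitudes in position space are the coefficients of the monomials $s^x$, and Parseval's identity converts sums over $x$ into expectations $\Ex$ over uniform $s$.

Fix $s$, and write $z(t),u_j(t),p_g(t),q_g(t)$ for the coordinates of $\psi_t(s)$. Likewise $f(t)$, $r_\ell(t)$, and so on denote the values computed when $D$ is applied to $\psi_t(s)$. We call these sequences \emph{signals}, and identify a signal $h$ with its generating function $\sum_{t\ge0}h(t)w^t$ on $|w|<1$.

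The source obeys $z(t+1)=\alpha z(t)-\beta y_0(t)$ with $z(0)=1$, so
\begin{equation}\label{eq:source}
f=f^\circ+\frac{\alpha-w}{1-\alpha w}\,y_0,\qquad\text{where}\quad f^\circ=\frac{\beta}{1-\alpha w}.
\end{equation}
The scan gives
\begin{equation}\label{eq:scan}
\begin{pmatrix}r_0\\r_1\end{pmatrix}=W\begin{pmatrix}y_1\\p_{2M}\end{pmatrix},\qquad
W=\Lambda_mH\cdots\Lambda_1H,\qquad \Lambda_j=\begin{pmatrix}1&0\\0&s_jw\end{pmatrix}.
\end{equation}
Let $(W_0,W_1)^T$ be the second column of $W$. Expanding the product, we find
\begin{equation}\label{eq:scanflat}
W_\ell=2^{-m/2}\sum_{x\in\{0,1\}^m,\;x_m=\ell}\pm\,w^{|x|}s^x .
\end{equation}

For the pairs, put $\sigma_g=(s_{a_g}+s_{b_g})/2$ and $\kappa_g=(s_{a_g}-s_{b_g})/2$. One of these is $\pm1$ and the other is $0$. The shift sends $(p_g',q_g')$ to $(\sigma_gp_g'+\kappa_gq_g',\ \kappa_gp_g'+\sigma_gq_g')$. We call the pair \emph{dark} if $\sigma_g\ne0$ and \emph{bright} otherwise. Write $p_0=f$ and $F(w)=(1+w)/(1-w)$. For $g\in I_\ell$ we obtain
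\begin{align}
q_g&=\frac{F(\sigma_g\zeta_gw)-1}{2}\,\frac{J_\ell}{\sqrt M}+\kappa_gw\,p_{g-1},\label{eq:q}\\
p_g&=\theta_g\,p_{g-1}+\kappa_g\zeta_gw\,\frac{J_\ell}{\sqrt M},\label{eq:p}
\end{align}
where
\begin{equation}\label{eq:theta}
\theta_g=\sigma_gw+\kappa_g^2\zeta_gw^2=\frac w2\,(s_{a_g}+s_{b_g})+\frac{\zeta_gw^2}{2}\,(1-s_{a_g}s_{b_g}).
\end{equation}
For fixed $s$, the function $\theta_g$ is a unimodular constant times $w$ or $w^2$. As a polynomial in $s$, it contains each of the pair's four monomials with a coefficient of modulus $1/2$ and a delay of one or two steps. Thus a passage through the pair randomizes both of its bits.

Substituting Equation~\ref{eq:q} into Equation~\ref{eq:trap} gives
\begin{equation}\label{eq:imp}
(1+Z_\ell)\,y_\ell=(1-Z_\ell)\,r_\ell-2\lambda B_\ell,
\end{equation}
where
\[
Z_\ell=\frac{\lambda^2}{M}\sum_{g\in I_\ell}F(\sigma_g\zeta_gw),\qquad
B_\ell=\frac1{\sqrt M}\sum_{g\in I_\ell}\kappa_gw\,p_{g-1}.
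\]
Note that $\Real Z_\ell>0$ on the unit disk. The phases $\zeta_g$ were chosen so that averages over a trap are easy to evaluate.

\begin{lemma}\label{lem:avg}
For $|w|<1$, the average $A(w)=\frac1M\sum_{g\in I_\ell}(1-\xi_gw)^{-1}$ satisfies
\[
\left|A(w)-\frac1{1-\gamma w}\right|\le\frac{\pi}{M(1-|w|)}
\qquad\text{and}\qquad
\frac1M\sum_{g\in I_\ell}\frac1{|1-\xi_gw|^2}=\frac{2\Real A(w)-1}{1-|w|^2}.
\]
\end{lemma}

\begin{proof}
The function $G(\omega)=\bigl(1-w\frac{\gamma+\omega}{1+\gamma\omega}\bigr)^{-1}$ is analytic on the closed unit disk, so its mean over the unit circle is $G(0)=1/(1-\gamma w)$. Its mean over the $M$th roots of unity is $A(w)$. The two means differ by at most $1/M$ times the total variation of $G$ on the circle. The inner M\"obius map only reparametrizes the circle, so this variation is
\[
\int_0^{2\pi}\frac{|w|\,{\rm d}\varphi}{|1-w\e^{i\varphi}|^2}=\frac{2\pi|w|}{1-|w|^2}\le\frac{\pi}{1-|w|}.
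\]
The second claim is the identity $2\Real\frac1{1-\omega}-1=\frac{1-|\omega|^2}{|1-\omega|^2}$, averaged over $\omega=\xi_gw$.
\end{proof}

\subsection{Absorption}

Before giving the estimates, we describe what they say. Lemma~\ref{lem:avg} suggests that $Z_\ell\approx\lambda^2/(1-\gamma w^2)$ for typical $s$, and this is close to $1$ when $|1-w|\ll\lambda^2$. The source emits a slow pulse, whose spectrum is concentrated where $|1-w|=\ord(\beta^2)$, and $\beta^2=\eta^2\lambda^2$. The leakage $\lambda B_\ell$ from the bright pairs has size $\lambda\sqrt M=\eta$. For small $\eta$, Equation~\ref{eq:imp} should therefore give $y_\ell\approx0$. In other words the traps reflect almost nothing, and $J_\ell\approx\lambda r_\ell$.

Accordingly, we define the ideal signal arriving at trap $\ell$, and the ideal stored amplitude for $g\in I_\ell$, by
\begin{equation}\label{eq:ideal}
r_\ell^\circ=W_\ell\,\theta_{2M}\cdots\theta_1\,f^\circ,\qquad
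q_g^\circ(t)=\frac{\lambda}{\sqrt M}\sum_{\tau=0}^{t-1}(\sigma_g\zeta_g)^{t-\tau}\,r_\ell^\circ(\tau).
\end{equation}
Thus $q_g^\circ$ vanishes for a bright pair, and for a dark pair it is the response to $J_\ell=\lambda r_\ell^\circ$. The following lemma, proved in Appendix~\ref{app:absorb}, makes the description above precise.

\begin{lemma}\label{lem:absorb}
If $\eta\le n/(5000L)$ and $4M\le t\le n/2+M^2$, then
\[
\Bigl(\Ex\sum_g|q_g(t)-q_g^\circ(t)|^2\Bigr)^{1/2}\le\alpha^{t-4M}+\ord(\eta L/n).
\]
\end{lemma}

It remains to see that the ideal stored state is uniform in position. Let $q_g^\circ(t;x)$ be the coefficient of $s^x$ in $q_g^\circ(t)$, and let $X(x)=x_1+\cdots+x_m$.

\begin{lemma}\label{lem:flat}
For every $x\in\Z_2^{n-1}$ and every $t$,
\[
\sum_g|q_g^\circ(t;x)|^2\ge2^{-(n-1)}\Bigl(1-\ord(\eta^2)-\min\{1,2\alpha^{t-4M-X(x)}\}\Bigr).
\]
\end{lemma}

\begin{proof}
Put $k=t-4M-X(x)$. We may assume $k>0$, since otherwise the claim is trivial. Let $\ell=x_m$ and $g\in I_\ell$, and let $x'$ be the restriction of $x$ to the $n-3$ coordinates outside pair $g$. By Equations~\ref{eq:scanflat} and~\ref{eq:theta}, the coefficient of $s^{x'}$ in $W_\ell\prod_{g'\ne g}\theta_{g'}$ is a single term $c\,w^d$, where
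\[
|c|=2^{-(n-3)/2},\qquad d\le X(x)+4M-2 .
\]
Since $q_g^\circ$ vanishes unless $\sigma_g\neq0$, we may replace $\theta_g$ by $\sigma_gw$ in Equation~\ref{eq:ideal}. As $f^\circ(j)=\beta\alpha^j$, the coefficient of $s^{x'}$ in $q_g^\circ(t)$ is then
\[
\frac{\lambda\beta c}{\sqrt M}\sum_{j=0}^{t-d-2}\alpha^j\,\zeta_g^{\,t-d-1-j}\,\sigma_g^{\,t-d-j}.
\]
The positive odd powers of $\sigma_g$ equal $(s_{a_g}+s_{b_g})/2$, and the positive even powers equal $(1+s_{a_g}s_{b_g})/2$. So extracting the coefficient of $s^x$ contributes a factor $1/2$ and keeps the terms with $j$ of one parity. These form a geometric series with ratio $\alpha^2\bar\xi_g$. Its first index is $0$ or $1$, and its first omitted index is at least $t-d-1\ge k+1$. Hence
\[
|q_g^\circ(t;x)|\ge2^{-(n-1)/2}\,\frac{\lambda\beta}{\sqrt M}\,\frac{\alpha(1-\alpha^k)}{|1-\alpha^2\xi_g|}.
\]
We square and sum over $g\in I_\ell$. By Lemma~\ref{lem:avg} and $1-\alpha^4\le2\beta^2$,
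\[
\sum_g|q_g^\circ(t;x)|^2\ge2^{-(n-1)}\,(1-\alpha^k)^2\,\alpha^2\lambda^2\left(\Real A(\alpha^2)-\tfrac12\right).
\]
Now $1-\gamma\alpha^2\le\lambda^2+\beta^2=\lambda^2(1+\eta^2)$, so the same lemma gives
\[
\lambda^2\Real A(\alpha^2)\ge\frac1{1+\eta^2}-\frac{\pi}{M\eta^2}\ge1-(1+\pi)\eta^2,
\]
where we used $M\ge\eta^{-4}$. The claim follows from $\lambda^2,\beta^2\le\eta^2$ and $(1-\alpha^k)^2\ge1-\min\{1,2\alpha^k\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
We may assume $\eta\le n/(5000L)$, since otherwise the last term can be taken larger than $1$. Let $N=2^{n-1}$. Let $a(x)$ be the Euclidean norm of the vector $(q_g^\circ(t;x))_g$, and let $b(x)$ be the norm of its difference from the true vector $(q_g(t;x))_g$. The $q_g$ are among the orthonormal coordinates of the direction space, so $\sqrt{P_t(x)}\ge a(x)-b(x)$. It follows that
\[
P_t(x)\ge\min\{a(x)^2,1/N\}-2N^{-1/2}\,b(x).
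\]
By the Cauchy--Schwarz inequality,
\[
\norm{P_t-\unif_t}=\sum_x\Bigl(\frac1N-P_t(x)\Bigr)_+
\le\sum_x\Bigl(\frac1N-a(x)^2\Bigr)_++2\Bigl(\sum_xb(x)^2\Bigr)^{1/2}.
\]
Lemma~\ref{lem:flat} bounds the first sum, since $X(x)\sim{\rm Bin}(m,\frac12)$ for uniform $x$. Lemma~\ref{lem:absorb} and Parseval's identity bound the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is Equation~\ref{eq:cone}, and the upper bound is trivial for $t<n/4$. For larger $t$, take $M=\lceil n^{3/10}\rceil$ and $\eta=n^{-1/25}$. Then $L=\ord(n)$ and $\beta^2=\Theta(n^{-23/50})$, so $\alpha^{t-4M}$ is smaller than any power of $1/n$. Every value of $X$ has probability $\ord(n^{-1/2})$, and $\sum_{k\ge1}\alpha^k=\ord(\beta^{-2})$. Therefore
\[
\Ex\min\{1,2\alpha^{t-4M-X}\}\le\Pr[X\ge t-4M]+\ord(n^{-1/25}).
\]
Since $m=n-\ord(M)$, the Berry--Esseen theorem shows that the probability on the right is $\Phi((n-2t)/\sqrt n)+\ord(M/\sqrt n)$. Proposition~\ref{prop:main} now gives the theorem.
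\end{proof}

\section{Average mixing times}\label{sec:average}

Proposition~\ref{prop:main} exhibits a trade-off. The pairs and the source delay mixing by about $M/\eta^4$ steps, and in return the traps hold the particle for $M^2$ steps. For Theorem~\ref{thm:main} we kept the delay below $\sqrt n$. To prove Theorem~\ref{thm:average} we instead make the holding time larger than $n$.

Take $M=\lceil n^{13/25}\rceil$ and $\eta=n^{-2/25}$, so that $\eta L/n=\ord(n^{-1/25})$ and $\beta^2=\Theta(n^{-21/25})$. Let $t_1=\lceil n/2+n^{9/10}\rceil$, and suppose $t_1\le t\le n^{26/25}$. By Hoeffding's inequality, $X\le n/2+n^{3/5}$ except with probability $\exp(-2n^{1/5})$. On this event $t-4M-X\ge n^{9/10}/2$ for large $n$. The first two terms in Proposition~\ref{prop:main} are thus $\exp(-\Omega(n^{3/50}))$, and $\norm{P_t-\unif_t}=\ord(n^{-1/25})$ as claimed.

The average of $\unif_0,\ldots,\unif_{T-1}$ is within $1/T$ of $\unif$. So for $n/2\le T\le n^{26/25}$,
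\[
\norm{\oP_T-\unif}\le\frac{t_1+1}{T}+\ord(n^{-1/25})=\frac n{2T}+\ord(n^{-1/25}).
\]
For $T<n/2$ the upper bound is trivial.

For the lower bound, let $S$ be the set of vertices with $|x|\le n/2-n^{3/5}$, so that $\unif(S)\le\exp(-2n^{1/5})$. Any process that crosses at most one edge per step is still in $S$ at all times $t\le n/2-n^{3/5}$. Hence
\[
\oP_T(S)\ge\min\left\{1,\frac{n/2-n^{3/5}}{T}\right\}\ge\min\left\{1,\frac n{2T}\right\}-2n^{-2/5}.
\]
This proves Theorem~\ref{thm:average}. In particular, for fixed $0<\eps<1$ the first $\eps$-average mixing time of this walk is $(1+o(1))\,n/(2\eps)$, and no walk has an asymptotically smaller one. The theorem covers only $T\le n^{26/25}$, and we make no claim about the limit $T\to\infty$.

\appendix

\section{Symmetric coins}\label{app:symmetric}

Here we prove Theorem~\ref{thm:symmetric}, using the two-dimensional reduction of~\cite{MR}. In this appendix we keep all $n$ coordinates, so $s$ is uniform in $\{\pm1\}^n$ and the shift acts as $S_s={\rm diag}(s_0,\ldots,s_{n-1})$. Let $s'$ be $s$ with $s_0$ negated, and put
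\[
C_t=\sum_x(-1)^{x_0}P_t(x)=\Ex\,\Real\langle\psi_t(s),\psi_t(s')\rangle .
\]
Since $(-1)^{x_0}$ has mean zero under $\unif_t$, we have $\norm{P_t-\unif_t}\ge|C_t|/2$.

Let $\nu=\frac1n\sum_{j\ge1}s_j$. Then $\Ex\,\nu^2=(n-1)/n^2$ and $\Ex\,\nu^4=\ord(n^{-2})$. The event $|\nu|>1/2$ has exponentially small probability, and we discard it. Let $u$ be the uniform unit vector, and define $\omega\in(0,\pi)$ and a unit vector $u_s\perp u$ by
\[
S_su=u\cos\omega+u_s\sin\omega .
\]
Define $\omega'$ and $u_{s'}$ in the same way from $s'$. The cosines of $\omega$ and $\omega'$ are $\nu\pm1/n$, and $\langle S_su,S_{s'}u\rangle=1-2/n$. Taylor expansion gives
\begin{align}
|\omega-\omega'|&=\frac2n\left(1+\frac{\nu^2}2+\ord(\nu^4+n^{-2})\right),\label{eq:omega}\\
1-\langle u_s,u_{s'}\rangle&=\frac{\cos(\omega-\omega')-1+2/n}{\sin\omega\,\sin\omega'}=\frac2n\bigl(1+\ord(\nu^2+1/n)\bigr).\label{eq:overlap}
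\end{align}

A permutation-symmetric coin acts as one scalar on $u$ and as another on $u^\perp$. So $\psi_t(s)$ stays in the span of $u$ and $u_s$. In this basis the coin is a diagonal matrix independent of $s$, and the shift is the reflection $\left(\begin{smallmatrix}\cos\omega&\sin\omega\\\sin\omega&-\cos\omega\end{smallmatrix}\right)$. The reflections for $s$ and $s'$ differ by a rotation, which turns every unit vector of $\C^2\cong\mathbb R^4$ through the angle $|\omega-\omega'|$. After $t$ steps, the coordinate vectors of $\psi_t(s)$ and $\psi_t(s')$ therefore make an angle of at most $t|\omega-\omega'|$. For $t\le(\pi/4)n$, Equations~\ref{eq:omega} and~\ref{eq:overlap} give
\[
\Real\langle\psi_t(s),\psi_t(s')\rangle\ge\cos(2t/n)-\ord(\nu^2+1/n).
\]
Taking expectations proves Theorem~\ref{thm:symmetric}.

The same formulas bound the error of Grover's coin from below. For that coin $\psi_t(s)=u\cos\omega t+u_s\sin\omega t$, so
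\[
\langle\psi_t(s),\psi_t(s')\rangle=\cos\bigl((\omega-\omega')t\bigr)-\bigl(1-\langle u_s,u_{s'}\rangle\bigr)\sin\omega t\,\sin\omega't .
\]
Write $t=\lceil(\pi/4)n\rceil=(\pi/4)n+\varrho$. By Equation~\ref{eq:omega}, the first term has expectation $-(2\varrho+\pi/4)/n+\ord(n^{-2})$. By Equation~\ref{eq:overlap}, the second contributes at most $2/n+\ord(n^{-2})$ in absolute value. Since $\pi$ is irrational, $\varrho\ge9/10$ for infinitely many $n$. For all large such $n$ we have $|C_t|\ge1/(2n)$, and so $\norm{P_t-\unif_t}\ge1/(4n)$.

\section{Reflection and feedback in the scanning walk}\label{app:absorb}

In this appendix we prove Lemma~\ref{lem:absorb}. There are three steps: \textsl{i.)} the traps reflect little of the ideal signal; \textsl{ii.)} what is reflected or leaked is not amplified too much as it circulates; and \textsl{iii.)} the stored amplitudes are therefore close to the ideal ones.

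Fix $t$ with $4M\le t\le n/2+M^2$. For a scalar or vector signal $h$, write
\[
|h|_t=\Bigl(\sum_{\tau<t}|h(\tau)|^2\Bigr)^{1/2}.
\]
We write $r$, $r^\circ$, $y$, $J$ and $B$ for the vector signals with components $\ell=0,1$, and put $Z={\rm diag}(Z_0,Z_1)$. The quantity that controls the errors is
\[
\mu=|(1-Z)\,r^\circ|_t ,
\]
which depends on $s$.

\subsection{The reflected signal}

We claim that
\begin{equation}\label{eq:mu}
\Ex\,\mu^2=\ord(\eta^2).
\end{equation}
Let $\rho=1-M^{-2}$, and let $\oint$ denote the mean over the circle $|w|=\rho$. We have $|\theta_g|\le1$ on this circle. Moreover $Z_\ell$ depends only on the signs in the pairs and $W_\ell$ only on those in the scan, so they are independent. Parseval's identity in $w$ gives
\begin{equation}\label{eq:parseval}
\Ex\,\mu^2\le\rho^{-2t}\oint|f^\circ|^2\sum_\ell\Ex|W_\ell|^2\;\Ex|1-Z_\ell|^2 .
\end{equation}

By Equation~\ref{eq:scanflat}, $\sum_\ell\Ex|W_\ell|^2=((1+\rho^2)/2)^m$. This factor compensates for $\rho^{-2t}$. Indeed, $-\ln\rho\le M^{-2}+M^{-4}$ and $(1+\rho^2)/2\le\exp(-M^{-2}+M^{-4}/2)$, so
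\begin{equation}\label{eq:shift}
\rho^{-2t}\left(\frac{1+\rho^2}2\right)^m\le\exp\left(\frac{2t-m}{M^2}+\frac{2t+m/2}{M^4}\right)=\ord(1),
\end{equation}
because $2t-m\le2M^2+4M+1$ and $n\le M^4$.

Next we find the mean and variance of $Z_\ell$. The $\sigma_g$ are independent, and take the values $1,0,-1$ with probabilities $\frac14,\frac12,\frac14$. Since $F(w)+F(-w)=2F(w^2)$ and $F(0)=1$,
\[
\Ex F(\sigma_g\zeta_gw)=\frac{1+F(\xi_gw^2)}2=\frac1{1-\xi_gw^2}.
\]
Hence $\Ex Z_\ell=\lambda^2A(w^2)$. As $1-\rho^2\ge M^{-2}$ and $\lambda^2M=\eta^2$, Lemma~\ref{lem:avg} gives
\[
\left|\Ex Z_\ell-\frac{\lambda^2}{1-\gamma w^2}\right|\le\pi\eta^2 .
\]
In particular $\lambda^2|A(w^2)|\le1+\pi\eta^2$. For the variance we use $|F(\sigma_g\zeta_gw)-1|\le4/|1-\xi_gw^2|$ and the second part of Lemma~\ref{lem:avg}:
\[
\Ex|Z_\ell-\Ex Z_\ell|^2\le\frac{16\lambda^4}{M}\cdot\frac{2\Real A(w^2)-1}{1-\rho^4}\le32\,\eta^2(1+\pi\eta^2).
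\]
Finally $1-\lambda^2/(1-\gamma w^2)=\gamma(1-w^2)/(1-\gamma w^2)$. Altogether,
\[
\Ex|1-Z_\ell|^2\le\frac{2\,|1-w^2|^2}{|1-\gamma w^2|^2}+\ord(\eta^2).
\]

We integrate this bound against $|f^\circ|^2$. We have $\oint|f^\circ|^2\le1$. Also $|1-w|\le|1-\alpha w|+(1-\alpha)\le2|1-\alpha w|$, so $|f^\circ|\,|1-w^2|\le4\beta$. Therefore
\[
\oint\frac{|f^\circ|^2\,|1-w^2|^2}{|1-\gamma w^2|^2}\le\frac{16\beta^2}{1-\gamma^2}\le\frac{16\beta^2}{\lambda^2}=16\eta^2 .
\]
Together with Equations~\ref{eq:parseval} and~\ref{eq:shift}, this proves Equation~\ref{eq:mu}.

\subsection{The feedback loop}

From now on $s$ is fixed and arbitrary. We use a small-gain argument of the kind familiar in control theory~\cite{Zames}. Let $\rho_1=1-1/L$, and define
\[
\norm h_*=\Bigl(\sum_{\tau<t}\rho_1^{2\tau}|h(\tau)|^2\Bigr)^{1/2}.
\]
Since $t\le L$, we have $\norm h_*\le|h|_t\le4\norm h_*$. If a scalar or matrix function $G$ is analytic on the unit disk, and has norm at most $C$ on $|w|=\rho_1$, then $\norm{Gh}_*\le C\norm h_*$. To see this, discard the terms of $h$ with $\tau\ge t$, which changes neither side, and apply Parseval's identity. We may take $C=1$ for $\theta_g$ and for $(\alpha-w)/(1-\alpha w)$. Since $\Real Z_\ell>0$, we may also take $C=1$ for $(1+Z)^{-1}$ and for $(1+Z)^{-1}(1-Z)$.

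The scan is a strict contraction on this circle. Let $h=(h_0,h_1)$ be a unit vector and let $h'=H\Lambda_jh$. Then
\[
|\Lambda_{j+1}h'|^2=1-(1-\rho_1^2)\,(|h_1|^2+|h_1'|^2).
\]
Since $\sqrt2\,h_1'=h_0-s_jwh_1$, we have $|h_0|^2\le3(|h_1|^2+|h_1'|^2)$, and hence $|h_1|^2+|h_1'|^2\ge1/4$. So $\Lambda_{j+1}H\Lambda_j$ has squared operator norm at most $1-1/(4L)$. The product $W$ contains $\lfloor m/2\rfloor\ge n/5$ disjoint factors of this form. Its operator norm on $|w|=\rho_1$ is therefore at most
\[
\e^{-n/(40L)}\le1-\delta,\qquad\text{where}\quad\delta=\frac n{80L}.
\]

Now put
\[
Y=\norm y_*,\qquad \Delta=\norm{r-r^\circ}_*,\qquad \Gamma=1+Y+\Delta .
\]
Both $f^\circ$ and $r^\circ$ have $\norm\cdot_*$-norm at most $1$. So Equations~\ref{eq:source} and~\ref{eq:trap} give $\norm f_*\le\Gamma$ and $\norm J_*\le\lambda\Gamma$. Iterating Equation~\ref{eq:p}, and writing $\ell(k)$ for the trap containing pair $k$, we get
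\begin{equation}\label{eq:chain}
p_g=\theta_g\cdots\theta_1f+E_g,\qquad
E_g=\frac1{\sqrt M}\sum_{k\le g}\theta_g\cdots\theta_{k+1}\,\kappa_k\zeta_kw\,J_{\ell(k)} .
\end{equation}
Consequently
\[
\norm{E_g}_*\le\sqrt M\,(\norm{J_0}_*+\norm{J_1}_*)\le2\eta\Gamma,\qquad
\norm{p_g}_*\le3\Gamma,\qquad
\lambda\norm B_*\le5\eta\Gamma .
\]
By Equations~\ref{eq:source}, \ref{eq:scan} and~\ref{eq:chain},
\[
r-r^\circ=W\begin{pmatrix}y_1\\[1mm]\theta_{2M}\cdots\theta_1\,\frac{\alpha-w}{1-\alpha w}\,y_0+E_{2M}\end{pmatrix},
\qquad\text{so}\qquad \Delta\le(1-\delta)Y+2\eta\Gamma .
\]
On the other hand, writing $r=r^\circ+(r-r^\circ)$ in Equation~\ref{eq:imp} gives
\[
Y\le\mu+\Delta+10\eta\Gamma .
\]
These two inequalities imply $\delta Y\le\mu+12\eta\Gamma$, and then $\Gamma-1\le(2\mu+26\eta\Gamma)/\delta$. The hypothesis of Lemma~\ref{lem:absorb} ensures that $26\eta/\delta\le1/2$, so $\Gamma-1\le(4\mu+52\eta)/\delta$. We conclude that
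\begin{equation}\label{eq:gain}
Y+\Delta+\eta\Gamma=\ord\bigl((\mu+\eta)L/n\bigr).
\end{equation}

\subsection{The stored amplitudes}

We first treat the dark pairs, by an energy estimate. Let $h$ be any scalar signal. Suppose that the amplitudes $\tilde q_g$ of the dark pairs in $I_\ell$ start at zero and obey
\[
\tilde q_g(\tau+1)=\sigma_g\zeta_g\bigl(\tilde q_g(\tau)+\lambda h(\tau)/\sqrt M\bigr).
\]
Let $\tilde Q=M^{-1/2}\sum_g\tilde q_g$, with the sum over these dark pairs. As in Equation~\ref{eq:q}, we have $2\lambda\tilde Q+\lambda^2h=Z_\ell h$. In step $\tau$ the sum $\sum_g|\tilde q_g|^2$ therefore increases by at most
\[
2\lambda\Real\bigl(\overline{\tilde Q(\tau)}\,h(\tau)\bigr)+\lambda^2|h(\tau)|^2
=\Real\bigl(\overline{(Z_\ell h)(\tau)}\,h(\tau)\bigr)
\le\tfrac14\bigl|((1+Z_\ell)h)(\tau)\bigr|^2 .
\]
Summing over $\tau<t$ gives $\sum_g|\tilde q_g(t)|^2\le\frac14|(1+Z_\ell)h|_t^2$.

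The differences $\tilde q_g=q_g-q_g^\circ$ obey this recurrence with $h=r_\ell+y_\ell-r_\ell^\circ$. By Equation~\ref{eq:imp},
\[
\tfrac12(1+Z)(r+y-r^\circ)=(r-r^\circ)-\lambda B+\tfrac12(1-Z)r^\circ .
\]
Combining the two traps, we obtain
\begin{equation}\label{eq:dark}
\Bigl(\sum_{g\ \rm dark}|q_g(t)-q_g^\circ(t)|^2\Bigr)^{1/2}\le4\Delta+20\eta\Gamma+\frac\mu2 .
\end{equation}

For a bright pair, $q_g^\circ(t)=0$ and $q_g(t)=\kappa_g\,p_{g-1}(t-1)$. We split $p_{g-1}$ as in Equation~\ref{eq:chain}. The first term contributes $f(t-d_g)$ times a phase, where the delays $d_g\in[1,4M]$ are distinct for distinct $g$. By Equation~\ref{eq:source}, these contributions form a vector of norm at most
\[
\Bigl(\sum_{\tau=t-4M}^{t-1}|f(\tau)|^2\Bigr)^{1/2}\le\alpha^{t-4M}+4Y .
\]
In the second term, the summands of $E_{g-1}$ have distinct delays, all less than $4M$. Hence
\[
|E_{g-1}(t-1)|\le\frac1{\sqrt M}\sum_{\tau=t-4M}^{t-1}|J(\tau)|\le2|J|_t\le8\lambda\Gamma .
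\]
There are at most $2M$ bright pairs, so
\begin{equation}\label{eq:bright}
\Bigl(\sum_{g\ \rm bright}|q_g(t)|^2\Bigr)^{1/2}\le\alpha^{t-4M}+4Y+12\eta\Gamma .
\end{equation}

By Equations~\ref{eq:gain}, \ref{eq:dark} and~\ref{eq:bright}, for every $s$ we have
\[
\Bigl(\sum_g|q_g(t)-q_g^\circ(t)|^2\Bigr)^{1/2}\le\alpha^{t-4M}+\ord\bigl((\mu+\eta)L/n\bigr).
\]
Taking the root mean square over $s$ and applying Equation~\ref{eq:mu} proves Lemma~\ref{lem:absorb}.

\end{document}
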